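\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsg}{\,\mathrm{d}\sigma}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bV}{\bar V}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Singular limit of elastic flows with many loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elastic flow, elastica, singular limit, homogenization, relative energy}
\subjclass[2020]{Primary: 53E40, Secondary: 35B27, 53E10}

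\begin{abstract}
This paper studies the length-penalized elastic flow of closed planar curves when the penalization parameter $\lambda$ is large and the curves carry about $\sqrt\lambda$ equally oriented loops.
The normalized energy stays bounded in this regime, but the limit is not curve shortening flow.
We identify the limit as an explicit anisotropic shortening flow for a space curve, whose third coordinate is the rescaled tangential angle, and show that this flow never becomes singular.
The convergence is uniform for all times and has an optimal rate.
As an application we determine the limit for locally periodic initial curves with loops of arbitrary shape.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be an immersed planar curve with signed curvature $k$, arclength parameter $s$ and length $L$. Its \emph{modified bending energy} with penalization parameter $\lambda>0$ is
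\[
\mathcal{E}_\lambda[\gamma]:=\int_\gamma k^2\ds+\lambda L[\gamma].
\]
For curves with fixed endpoints, M\"uller and Yoshizawa \cite{MY} determined how the critical points of $\mathcal{E}_\lambda$ depend on $\lambda$. They also showed that below an explicit energy level the gradient flow eventually removes every loop. A closed curve cannot dispose of its loops, since the flow preserves the turning number. In this paper we study how such loops affect the flow when $\lambda$ is large.

Put $\eps:=\lambda^{-1/2}$. After a linear change of time, the \emph{elastic flow} is the $L^2(\mathrm{d}s)$-gradient flow
\begin{equation}\label{eq:flow}
\partial_t\gamma=VN,\qquad V:=k-\eps^2(2k_{ss}+k^3),
\end{equation}
of $E_\eps[\gamma]:=\lambda^{-1}\mathcal{E}_\lambda[\gamma]=\int_\gamma(1+\eps^2k^2)\ds$, where $N$ is the unit normal. For smooth closed initial curves it exists for all times and converges to a critical point \cite{DKS,MP}.

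For $\eps=0$, equation \eqref{eq:flow} is curve shortening flow, and De Giorgi \cite{DG} proposed such higher order flows as regularizations of mean curvature flow. For a fixed smooth initial curve, convergence up to the first singular time was proved in \cite{BMN}, and in \cite{BLNS1} for fixed endpoints. A bound on $E_\eps$ allows much more: a loop of size $\eps$ costs energy of order $\eps$, so there may be of the order of $1/\eps$ loops. Bellettini, Lorenzini, Novaga and Scala \cite{BLNS2} found, by a static analysis of finitely many loops, that each costs $8\sqrt2\,\eps$ regardless of its position. They left the interaction between loops open. We are thus led to the question
\begin{center}
What is the limit of the elastic flow when the loops carry\\ a positive fraction of the energy?
\end{center}

We answer it for equally oriented loops that are spread along the curve. Let $n\geq1$ be the turning number. A dilation changes $\eps$ by the same factor, so we may normalize
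\[
\eps=1/n .
\]
Equivalently, we observe flows with $\lambda=1$ on the length scale $n$ and the time scale $n^2$. If $\theta$ denotes the tangential angle, chosen continuously in $s$ and $t$, then $\sigma:=\theta/n$ maps the curve onto $S^1:=\R/2\pi\Z$. This variable counts the loops, and it will parametrize the limit.

To describe the limit we introduce some functions. Write $T(\theta):=(\cos\theta,\sin\theta)$ and $N(\theta):=T'(\theta)$, and let $\av{\cdot}$ denote the mean over $\theta\in[0,2\pi]$. For $p,q\in\R^2$ with $|p|\le1$ set $K_p(\theta):=\sqrt{1-p\cdot T(\theta)}$ and
\begin{gather*}
G(p):=2\av{K_p},\qquad W(q):=\max_{|p|\le1}\big(p\cdot q+G(p)\big),\\
M(p):=\av{N\otimes N/K_p}\quad\text{for } |p|<1.
\end{gather*}
We call the following system for $c:S^1\times[0,\infty)\to\R^2$ the \emph{effective flow}:
\begin{equation}\label{eq:eff}
M(p)\,c_t=p_\sigma,\qquad p=\nabla W(c_\sigma).
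\end{equation}
It is a gradient flow of
\[
\cW[c]:=\int_{S^1}W(c_\sigma)\dsg,
\]
which is an anisotropic length of the graph $\sigma\mapsto(c(\sigma),\sigma)$. Such graphs are the \emph{ramps} which Altschuler and Grayson \cite{AG} introduced in order to continue curve shortening flow through singularities. There the extra coordinate is added by hand; here it is produced by the elastic flow. The function $W$ describes the interaction. In a chain with spacing $2\pi\eps|q|$, each loop costs $2\pi\eps(W(q)-|q|)$ in addition to the length. This decreases from $4\pi\eps$ at $q=0$ to the value $8\sqrt2\,\eps$ of \cite{BLNS2} as $|q|\to\infty$.

Our first result says that \eqref{eq:eff} has no singularities. The initial map need not be immersed.

\begin{theorem}[Global regularity of the effective flow]\label{thm:eff}
For every smooth $c_0:S^1\to\R^2$ there is a unique smooth solution $c$ of \eqref{eq:eff} on $S^1\times[0,\infty)$ with $c(\cdot,0)=c_0$. Moreover, there are $c_\infty\in\R^2$ and $\mu>0$ such that $\|c(\cdot,t)-c_\infty\|_{C^m}\le C_me^{-\mu t}$ for every $m$.
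\end{theorem}

We compare a curve $\gamma$ of turning number $n$ with a map $c:S^1\to\R^2$ by means of
\[
d[\gamma,c]:=\max|\gamma-c(\sigma)|,\qquad
H[\gamma,c]:=\int_\gamma\big(\eps k-K_{p(\sigma)}(\theta)\big)^2\ds,
\]
where $p=\nabla W(c_\sigma)$. The first quantity bounds the Hausdorff distance. The second measures how far the loops are from orbitlike elasticae. Our main result is the following estimate.

\begin{theorem}[Convergence to the effective flow]\label{thm:main}
Let $c$ be as in Theorem~\ref{thm:eff}. There are $\eta_0,\nu,C>0$, depending only on $c_0$, with the following property. Let $\gamma$ be a smooth solution of \eqref{eq:flow} with $\eps=1/n$, turning number $n$ and initial curve $\gamma_0$, and suppose that
\[
\eta:=H[\gamma_0,c_0]+n^{-2}\le\eta_0 .
\]
Then for all $t\geq0$,
\begin{gather}
d[\gamma(t),c(t)]\le C\big(d[\gamma_0,c_0]+\sqrt\eta\,\big),\qquad
\big|E_\eps[\gamma(t)]-\cW[c(t)]\big|\le C\sqrt\eta, \label{eq:main1}\\
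H[\gamma(t),c(t)]+\int_t^\infty\!\!\int_\gamma\big(V-c_t(\sigma)\cdot N\big)^2\ds\dt'\le C\eta\,e^{-\nu t}. \label{eq:main2}
\end{gather}
\end{theorem}

By Lemma~\ref{lem:static} below, if $d[\gamma_0,c_0]\to0$ as $n\to\infty$, then $\eta\to0$ holds exactly when the initial energies converge to $\cW[c_0]$, which is their smallest possible limit. No convexity of $\gamma_0$ is assumed. For every $c_0$ there are initial curves for which \eqref{eq:main1} gives $d\le C/n$ for all times (Remark~\ref{rem:recovery}). This rate is optimal, since $\gamma(t)$ tends to an $n$-fold circle of radius $1/n$. In particular, the theorem locates the center of that circle.

For locally periodic initial curves, no assumption on the energy is needed. Let $j\geq1$ be an integer and let $\xi:S^1\times(\R/2\pi j\Z)\to\R^2$ be smooth. We call $\xi$ a \emph{loop pattern over $c_0$} if $c_0'(u)+\xi_y(u,y)$ never vanishes and has a continuous angle $\vartheta(u,y)$ such that $\vartheta(u,y)-y$ is $2\pi$-periodic in $u$ and $2\pi j$-periodic in $y$. An example is the epicycle $\xi=\rho\,T(y)$ with $\rho>\max|c_0'|$.

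\begin{theorem}[Loops of arbitrary shape]\label{thm:periodic}
Let $\xi$ be a loop pattern over $c_0$. For large multiples $n$ of $j$, let $\gamma_n$ solve \eqref{eq:flow} with $\eps=1/n$ and
\[
\gamma_n(u,0)=c_0(u)+n^{-1}\xi(u,nu).
\]
Then $\sup_{t\ge0}d[\gamma_n(t),c(t)]\to0$, and $E_\eps[\gamma_n(t)]\to\cW[c(t)]$ for every $t>0$.
\end{theorem}

Thus the limit forgets the shape of the loops but remembers their density. As a consequence, an arbitrarily small excess of energy destroys the convergence to curve shortening flow.

\begin{corollary}[Failure of the curve shortening limit]\label{cor:fail}
Let $c_0$ be a smooth closed immersed curve and let $\delta>0$. There are $\eps_n\to0$ and initial curves converging uniformly to $c_0$, with $\limsup E_{\eps_n}\le L[c_0]+\delta$, whose elastic flows converge uniformly in time to a smooth family of maps. Wherever this family is immersed, its normal velocity is $\beta$ times its curvature, with $0<\beta<1$.
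\end{corollary}

The key tool is an exact identity for the time derivative of $\int(k-\bar k(\theta,t))^2\ds$, where $\bar k$ is any positive function of the tangential angle and time (Proposition~\ref{prop:identity}). Its coefficients involve the reference velocity $\bV$ only through $\bV$ and $\eps^{-1}(\bV_{\theta\theta}+\bV)$. These stay bounded when the loops are translated almost rigidly, although the curvature is of order $1/\eps$.

We close by relating the method to earlier work. Completing the square with $K_p$ is the Modica--Mortola trick, applied to elasticae in \cite{Miura,BLNS2}. Subtracting $\int p\cdot T\ds$ with constant $p$ gives the direction energy of Miura and Rupp \cite{MR}. The comparison with a regular solution follows the relative entropy method \cite{Dafermos}, and the reference is built by a classical two-scale expansion \cite{BLP}. To our knowledge, the identity, the effective flow and the convergence results are new. We do not treat positive densities of loops of both orientations, or pinned endpoints, where loops can annihilate or escape.

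\subsection*{Organization}
Section~\ref{sec:eff} studies the effective flow and proves Theorem~\ref{thm:eff}. Section~\ref{sec:rel} derives the relative energy identity, which is used in Section~\ref{sec:conv} to prove Theorem~\ref{thm:main}. Section~\ref{sec:periodic} contains the proofs of Theorem~\ref{thm:periodic} and Corollary~\ref{cor:fail}. A H\"older estimate is postponed to Appendix~\ref{sec:app}.

\section{The effective flow}\label{sec:eff}

Throughout the paper we write $\kappa:=\eps k$. The \emph{force} along a curve is the vector field $P:=(1-\kappa^2)T-2\eps\kappa_sN$. The Frenet equations give
\begin{equation}\label{eq:force}
P_s=VN,\qquad P\cdot T=1-\kappa^2 .
\end{equation}
We begin with the elementary properties of $W$ and $M$.

\begin{lemma}\label{lem:W}
The map $p\mapsto q(p):=\av{T/K_p}$ is a diffeomorphism from the open unit disk onto $\R^2$ with inverse $\nabla W$, and $W(q(p))=\av{K_p+1/K_p}$. The matrix
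\[
A(q):=M(\nabla W(q))^{-1}\nabla^2W(q)
\]
is smooth in $q$, symmetric and positive definite. Moreover, $A(q)q=a(q)q$ with a continuous function $a>0$.
\end{lemma}

\begin{proof}
We have $\nabla G=-q(p)$ and $\nabla^2G=-\frac12\av{T\otimes T/K_p^3}<0$. Since $G$ is radial, $q(p)$ is a positive multiple of $p$. Its modulus increases with $|p|$ and diverges logarithmically as $|p|\to1$. Hence $q(\cdot)$ is a diffeomorphism, and the maximum defining $W(q(p))$ is attained at $p$. This gives $\nabla W(q(p))=p$ and $\nabla^2W>0$, as well as
\[
W(q(p))=\av{(1-K_p^2)/K_p+2K_p}=\av{K_p+1/K_p}.
\]
For $p\neq0$, the positive definite matrices $M(p)$ and $\nabla^2W(q(p))$ commute with the reflection in the line $\R p$. So both are diagonal in the frame $(p,p^\perp)$. For $p=0$ both are multiples of the identity. The assertions on $A$ follow.
\end{proof}

The next lemma identifies $K_p$ as the curvature of an orbitlike elastica.

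\begin{lemma}\label{lem:orbit}
Let $\eps=1$. Let $\gamma$ be a curve with $V=0$ which is invariant under translation by $2\pi jq$, $q\in\R^2$, and whose angle increases by $2\pi j>0$ over one period. Then $k=K_p(\theta)$ with $p=\nabla W(q)$, and the energy of one period is $2\pi jW(q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:force}, $P$ is a constant $p$ and $k^2=1-p\cdot T$. Since $T$ takes every direction, $|p|\le1$. If $|p|=1$, then $k=k_s=0$ at a point where $T=p$, and the equation $V=0$ forces $k\equiv0$, which is excluded. So $|p|<1$, and $k=K_p(\theta)$ because $j>0$. Integrating with $\mathrm{d}s=\mathrm{d}\theta/K_p$ and using Lemma~\ref{lem:W} gives the remaining assertions.
\end{proof}

We now compare \eqref{eq:eff} with curve shortening flow.

\begin{lemma}\label{lem:beta}
Let $c$ solve \eqref{eq:eff}. Wherever $q:=c_\sigma\neq0$, the normal velocity of $c$ is $\beta$ times its curvature, where
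\[
\beta=\frac{f^2|q|}{|q|+fm/2}\in(0,1),\qquad f:=|p|,\quad m:=\av{\sin^2\theta/\sqrt{1-f\cos\theta}\,}.
\]
\end{lemma}

\begin{proof}
Put $K:=\sqrt{1-f\cos\theta}$. The eigenvalue of $M(p)$ in the direction $p^\perp$ is $m_\perp:=\av{\cos^2\theta/K}$. An integration by parts gives
\[
fm_\perp=\av{\cos\theta/K}-\av{K\cos\theta}=|q|+fm/2 .
\]
Since $p=fq/|q|$, the normal component of $p_\sigma$ is $f|q|$ times the curvature of $c$. Hence $\beta=f|q|/m_\perp$.
\end{proof}

Note that $\beta\to1$ as $|q|\to\infty$, that is, as the loops become sparse. At the other extreme, the linearization of \eqref{eq:eff} at a constant map is $c_t=8c_{\sigma\sigma}$.

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The function $q:=c_\sigma$ satisfies
\begin{equation}\label{eq:q}
q_t=(A(q)q_\sigma)_\sigma,
\end{equation}
and conversely $c$ is recovered from $c_t=A(q)q_\sigma$. By Lemma~\ref{lem:W} the system \eqref{eq:q} is strongly parabolic, so it has a unique smooth solution on a maximal interval $[0,t_{\max})$. Since $A$ is symmetric and $Aq=aq$, the function $Z:=|q|^2/2$ satisfies
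\begin{equation}\label{eq:Z}
Z_t=(a(q)Z_\sigma)_\sigma-q_\sigma\cdot A(q)q_\sigma .
\end{equation}
By the maximum principle $|q|\le\max|c_0'|$, so \eqref{eq:q} is uniformly parabolic. Lemma~\ref{lem:holder} gives a H\"older bound for $q$ up to $t_{\max}$ which does not depend on $t_{\max}$. Schauder estimates then bound all derivatives of $q$ uniformly in time, and $t_{\max}=\infty$.

Since $q$ has mean zero, \eqref{eq:Z} and the Poincar\'e inequality give
\[
\frac{\mathrm d}{\mathrm dt}\int_{S^1} Z\dsg\le-C^{-1}\int_{S^1} Z\dsg .
\]
By interpolation, all derivatives of $q$ decay at a common exponential rate. So do $c_t$ and its derivatives, which completes the proof.
\end{proof}

\section{Relative energy}\label{sec:rel}

In this section $\eps>0$ is arbitrary and $\gamma$ is a smooth closed solution of \eqref{eq:flow} with turning number $n\geq1$. We use the standard formulae
\[
\theta_t=V_s,\qquad \partial_t(\mathrm ds)=-kV\ds,\qquad \frac{\mathrm d}{\mathrm dt}E_\eps=-\int V^2\ds .
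\]
Functions $\Phi(\theta,t)$ are assumed to be smooth and $2\pi n$-periodic in $\theta$. They are evaluated along the curve by substituting its tangential angle, and $\Phi_t$ is the derivative at fixed $\theta$. We set
\[
\cL\Phi:=\eps^{-1}(\Phi_{\theta\theta}+\Phi).
\]

\begin{lemma}\label{lem:calc}
For every such $\Phi$,
\begin{align}
\int\kappa\Phi\ds&=\eps\int_0^{2\pi n}\Phi\,\mathrm d\theta,\label{eq:c1}\\
\frac{\mathrm d}{\mathrm dt}\int\Phi\ds&=\int(\Phi_t-\kappa V\cL\Phi)\ds,\label{eq:c2}\\
\int V\Phi\ds&=\int\kappa(1-\kappa^2)\cL\Phi\ds.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:c1} holds because $\kappa\ds=\eps\,\mathrm d\theta$; no monotonicity of $\theta$ is needed. Formula \eqref{eq:c2} follows from $\int\Phi_\theta V_s\ds=-\int k\Phi_{\theta\theta}V\ds$. For \eqref{eq:c3}, two integrations by parts give
\[
-2\int k_{ss}\Phi\ds=\int(k^2)_s\Phi_\theta\ds=-\int k^3\Phi_{\theta\theta}\ds,
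\]
and $\int k\Phi_{\theta\theta}\ds=0$ by \eqref{eq:c1}.
\end{proof}

Let $\bk(\theta,t)>0$ and $\bV(\theta,t)$ be given, and put
\begin{equation}\label{eq:res}
\bar\psi:=1-\bk^2,\qquad r_1:=\bk\,\cL\bar\psi-\bV,\qquad r_2:=\bk_t-\bk^2\cL\bV .
\end{equation}
The equations $r_1=r_2=0$ are those of a locally convex elastic flow, parametrized by its tangential angle. Along $\gamma$ we define
\begin{gather*}
F:=\int(\kappa-\bk)^2\ds,\qquad D:=\int(V-\bV)^2\ds,\\
R:=\kappa\cL\bar\psi-\bV=\frac{\bV(\kappa-\bk)+\kappa r_1}{\bk}.
\end{gather*}

\begin{proposition}[Relative energy identity]\label{prop:identity}
We have
\begin{equation}\label{eq:identity}
\begin{split}
\frac{\mathrm dF}{\mathrm dt}+D={}&\int(V-\bV)R\ds+\int(\kappa-\bk)^2(\kappa+2\bk)\cL\bV\ds\\
&-2\int(\kappa-\bk)r_2\ds .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $F=E_\eps-\int\bar\psi\ds-2\int\kappa\bk\ds$. By \eqref{eq:c1} and \eqref{eq:c2},
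\[
\frac{\mathrm dF}{\mathrm dt}=\int\big(-V^2+V(\bV+R)\big)\ds-2\int(\kappa-\bk)\bk_t\ds .
\]
The first integrand equals
\[
-(V-\bV)^2+(V-\bV)R+\bV(\bV+R)-V\bV .
\]
By \eqref{eq:c1} and the symmetry of $\cL$,
\[
\int\bV(\bV+R)\ds=\int\kappa\bV\cL\bar\psi\ds=\int\kappa(1-\bk^2)\cL\bV\ds .
\]
Subtracting \eqref{eq:c3} with $\Phi=\bV$ leaves $\int(\kappa^3-\kappa\bk^2)\cL\bV\ds$. It remains to insert $\bk_t=\bk^2\cL\bV+r_2$ and to note that
\[
\kappa^3-\kappa\bk^2-2(\kappa-\bk)\bk^2=(\kappa-\bk)^2(\kappa+2\bk).\qedhere
\]
\end{proof}

One term in \eqref{eq:identity} is cubic in $\kappa$. It is controlled by the following bound.

\begin{lemma}\label{lem:sup}
At every time, $\max\kappa^2\le2+\sqrt L\,\|V\|_{L^2}$.
\end{lemma}

\begin{proof}
Fix $s_0$. Since $n\neq0$, there is $s_1$ with $P(s_0)\cdot T(s_1)=|P(s_0)|$. By \eqref{eq:force},
\[
|P(s_0)|\le P(s_1)\cdot T(s_1)+\|V\|_{L^1}\le1+\sqrt L\,\|V\|_{L^2}.
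\]
The claim follows from $\kappa^2\le1+|P|$.
\end{proof}

\section{Convergence}\label{sec:conv}

From now on $\eps=1/n$ and $c$ is the solution in Theorem~\ref{thm:eff}. We write
\[
v:=c_t,\qquad K(\sigma,\theta,t):=K_{p(\sigma,t)}(\theta).
\]
Since $c_\sigma$ is bounded, $K$ is bounded away from zero. By Theorem~\ref{thm:eff} and \eqref{eq:eff}, all derivatives of $p$, $v$ and $K-1$, including those of order zero, are $O(e^{-\mu t})$. Constants depend only on $c_0$ unless stated otherwise.

A function $\Phi(\sigma,\theta)$ which is $2\pi$-periodic in both variables is regarded as a function of $\theta$ alone by setting $\sigma=\eps\theta$. On such functions,
\begin{equation}\label{eq:twoscale}
\cL=\eps^{-1}\cL_0+2\partial_\theta\partial_\sigma+\eps\,\partial_\sigma^2,\qquad \cL_0:=\partial_\theta^2+1 .
\end{equation}
Integrating by parts with a periodic $\theta$-primitive of $\Phi-\av\Phi$, we also obtain
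\begin{equation}\label{eq:average}
\Big|\int_{\sigma_0}^{\sigma_1}\big(\Phi(\sigma,n\sigma)-\av{\Phi(\sigma,\cdot)}\big)\dsg\Big|\le C\eps\,(1+|\sigma_1-\sigma_0|)\,\|\Phi\|_{C^1}.
\end{equation}

\subsection{The reference solution}
The effective flow enters through two solvability conditions.

\begin{lemma}\label{lem:reference}
For large $n$ there are $\bk$ and $\bV$ such that $C^{-1}\le\bk\le C$ and
\begin{gather*}
|\bV|+|\cL\bV|\le Ce^{-\mu t},\\
|\bk-K|+|\bV-v\cdot N|+|r_1|+|r_2|\le C\eps e^{-\mu t}.
\end{gather*}
\end{lemma}

\begin{proof}
The equation $\cL_0\chi=\Phi$ has a $2\pi$-periodic solution if and only if $\av{\Phi N}=0$, or equivalently $\av{\Phi T}=0$. We solve
\begin{equation}\label{eq:cell}
\cL_0\chi_1=\frac{v\cdot N}{K}-2p_\sigma\cdot N,\qquad
\cL_0\chi_2=2v_\sigma\cdot T-\Big(\frac1K\Big)_t ,
\end{equation}
choosing $\chi_1,\chi_2$ orthogonal to the kernel of $\cL_0$. The first solvability condition reads $M(p)v=p_\sigma$, which is \eqref{eq:eff}. The second reads $v_\sigma=\av{T/K}_t$, which holds because $\av{T/K}=c_\sigma$ by Lemma~\ref{lem:W}. The functions $\chi_1,\chi_2$ are smooth, and they and all their derivatives are $O(e^{-\mu t})$. Define
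\[
\bar\psi:=p\cdot T+\eps\chi_1,\qquad \bk:=\sqrt{1-\bar\psi},\qquad \bV:=v\cdot N+\eps\chi_2 .
\]
Then $\bk-K$ and $\bk_t-K_t$ are $O(\eps e^{-\mu t})$. By \eqref{eq:twoscale} and \eqref{eq:cell}, up to errors of the same size,
\begin{align*}
\cL\bar\psi&=2p_\sigma\cdot N+\cL_0\chi_1=v\cdot N/K,\\
\cL\bV&=-2v_\sigma\cdot T+\cL_0\chi_2=K_t/K^2 .
\end{align*}
Inserting these expressions into \eqref{eq:res} proves the lemma.
\end{proof}

We fix this choice of $\bk$ and $\bV$ in the definitions of $F$, $D$ and $R$. Whenever $E_\eps$ is bounded, Lemma~\ref{lem:reference} gives
\begin{equation}\label{eq:R}
\|R\|_{L^2}\le Ce^{-\mu t}(\sqrt F+\eps),\qquad |\sqrt F-\sqrt H|\le C\eps e^{-\mu t}.
\end{equation}

\subsection{Estimates at a fixed time}
In the next two lemmas $\gamma$ is any smooth closed curve of turning number $n$, and $c$, $\bk$, $\bV$ are taken at an arbitrary time $t$.

\begin{lemma}\label{lem:static}
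We have $E_\eps[\gamma]\le C(1+H[\gamma,c])$. If $E_\eps[\gamma]\le E_0$, then, with constants depending also on $E_0$,
\begin{gather}
\big|H[\gamma,c]-\big(E_\eps[\gamma]-\cW[c]\big)\big|\le C(d[\gamma,c]+\eps),\label{eq:s1}\\
\big|E_\eps[\gamma]-\cW[c]\big|+\operatorname{osc}\big(\gamma-c(\sigma)\big)\le C(\sqrt F+\eps).\label{eq:s2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:c1} we have $\int(\kappa^2+K^2)\ds=H+2\int\kappa K\ds\le H+C$, which gives the first assertion. Next,
\[
H=E_\eps-\int p(\sigma)\cdot T\ds-2\int\kappa K\ds .
\]
The last term equals $-\int_{S^1} G(p)\dsg+O(\eps)$ by \eqref{eq:c1} and \eqref{eq:average}. Since $\partial_s\sigma=\kappa$ and $\int|\kappa|\ds\le E_0$,
\[
\int p(\sigma)\cdot T\ds=-\int\kappa\,p_\sigma\cdot\gamma\ds=\int_{S^1} p\cdot c_\sigma\dsg+O(d[\gamma,c]).
\]
Together with $W(c_\sigma)=p\cdot c_\sigma+G(p)$, this proves \eqref{eq:s1}.

For \eqref{eq:s2} we use the decompositions
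\[
1+\kappa^2=\kappa\Big(\bk+\frac1\bk\Big)+(\kappa-\bk)\Big(\kappa-\frac1\bk\Big),\qquad
T=\kappa\frac T\bk+(\bk-\kappa)\frac T\bk .
\]
We integrate the first over the curve and the second over an arbitrary subarc. The last terms contribute $O(\sqrt F)$. The first terms become integrals with respect to $\sigma$, which by \eqref{eq:average} and Lemma~\ref{lem:W} equal $\cW[c]$ and the increment of $c(\sigma)$, respectively, up to $O(\eps)$.
\end{proof}

The following coercivity estimate, which is uniform in $n$, will give control for all times.

\begin{lemma}\label{lem:coercive}
For every $E_0$ there are $\eta_1,C>0$ such that $E_\eps[\gamma]\le E_0$ and $F\le\eta_1$ imply
\[
F\le C\big(D+e^{-\mu t}(F+\eps^2)\big).
\]
\end{lemma}

\begin{proof}
Along $\gamma$ put $\bar P:=\bar\psi T+\bar\psi_\theta N$, where $\bar\psi_\theta$ is the total derivative in $\theta$. Then $\bar P_s=\kappa(\cL\bar\psi)N=(\bV+R)N$. By \eqref{eq:force} and \eqref{eq:R},
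\[
\omega:=\int|(P-\bar P)_s|\ds\le C\big(\sqrt D+e^{-\mu t}(\sqrt F+\eps)\big).
\]
It therefore suffices to prove that $F\le C(\omega^2+\eps^2e^{-2\mu t})$.

Let $z$ be the value of $P-\bar P$ at some point. Since $(P-\bar P)\cdot T=\bk^2-\kappa^2$, we have
\begin{equation}\label{eq:z}
|\bk^2-\kappa^2-z\cdot T|\le\omega\quad\text{on }\gamma .
\end{equation}
By \eqref{eq:c1}, which extends to continuous $\Phi$, and the Cauchy--Schwarz inequality,
\[
16|z|^2=\Big(\int\kappa\,|z\cdot T|\ds\Big)^2\le E_0|z|\int|z\cdot T|\ds .
\]
Together with \eqref{eq:z} this gives $|z|\le C(\sqrt F+\omega)$, and then $\max|\bk^2-\kappa^2|\le C(\sqrt F+\omega)$. Choose $\eta_1$ so small that $F,\omega^2\le\eta_1$ imply $\kappa^2>0$ everywhere. If $\omega^2>\eta_1$, then $F\le\omega^2$ and we are done. Otherwise $\kappa>0$, because $\int\kappa\ds=2\pi$.

In that case we multiply \eqref{eq:z} by $(\bk-\kappa)/\bk$ and integrate:
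\[
F\le\int(\bk-\kappa)^2\,\frac{\bk+\kappa}{\bk}\ds\le|z|\,\Big|\int\Big(T-\kappa\frac T\bk\Big)\ds\Big|+C\omega\sqrt F .
\]
Since $\gamma$ is closed, $\int T\ds=0$. Moreover $\int\kappa T\ds=0$ and $\int_{S^1}\av{T/K}\dsg=0$. Applying \eqref{eq:average} to $T(1/K-1)$, we find $\int\kappa T/\bk\ds=O(\eps e^{-\mu t})$. Hence
\[
F\le C(\sqrt F+\omega)\eps e^{-\mu t}+C\omega\sqrt F,
\]
and Young's inequality completes the proof.
\end{proof}

\subsection{Proof of the main estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\eta_0\le1$ so small that Lemma~\ref{lem:reference} applies. By Lemma~\ref{lem:static} and the monotonicity of the energy, there is $E_0$, depending only on $c_0$, such that
\[
E_\eps[\gamma(t)]\le E_0,\qquad \int_0^\infty\!\!\int V^2\ds\dt\le E_0 .
\]
Hence Lemma~\ref{lem:sup} shows that $b(t):=e^{-\mu t}(1+\max|\kappa|)$ satisfies $\int_0^\infty b\dt\le C$. Proposition~\ref{prop:identity}, Lemma~\ref{lem:reference} and \eqref{eq:R} yield
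\begin{equation}\label{eq:gronwall}
\frac{\mathrm dF}{\mathrm dt}+\frac D2\le CbF+C\eps^2e^{-\mu t}.
\end{equation}
Since $F(0)\le C\eta$ by \eqref{eq:R}, Gronwall's inequality gives $F\le C\eta$ for all times.

After decreasing $\eta_0$, we may therefore apply Lemma~\ref{lem:coercive} at every time. For some $\nu\in(0,\mu/2]$ it improves \eqref{eq:gronwall} to
\[
\frac{\mathrm dF}{\mathrm dt}+\nu F+\frac D4\le CbF+C\eps^2e^{-\mu t}.
\]
A second application of Gronwall's inequality gives
\begin{equation}\label{eq:decay}
\sup_{t\ge0}e^{\nu t}F(t)+\int_0^\infty e^{\nu t}D\dt\le C\eta .
\end{equation}
By \eqref{eq:R} and Lemma~\ref{lem:reference} this proves \eqref{eq:main2}. The energy estimate in \eqref{eq:main1} follows from \eqref{eq:s2}.

It remains to control the position. Consider
\[
S(t):=\int\kappa\,\big(\gamma-c(\sigma,t)\big)\ds=\int\kappa\gamma\ds-\int_{S^1}c\dsg .
\]
Since $\int\kappa\ds=2\pi$ and $\int|\kappa|\ds\le E_0$, estimate \eqref{eq:s2} gives
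\[
d[\gamma(t),c(t)]\le|S(t)|+C\sqrt\eta,\qquad |S(0)|\le C\,d[\gamma_0,c_0].
\]
Using $\kappa\ds=\eps\,\mathrm d\theta$ and $\theta_t=V_s$, we compute
\[
\frac{\mathrm d}{\mathrm dt}\int\kappa\gamma\ds=\int(\kappa VN-\eps V_sT)\ds=2\int\kappa VN\ds .
\]
On the other hand, by \eqref{eq:c1}, \eqref{eq:average} and Lemma~\ref{lem:reference},
\[
2\int\kappa\bV N\ds=\int_{S^1}v\dsg+O(\eps e^{-\mu t}).
\]
Thus $|S'|\le C(\sqrt D+\eps e^{-\mu t})$. By \eqref{eq:decay} the integral of the right-hand side over $[0,\infty)$ is at most $C\sqrt\eta$. The proof is complete.
\end{proof}

\begin{remark}[Prepared initial curves]\label{rem:recovery}
Let $p_0:=\nabla W(c_0')$. By Lemma~\ref{lem:W} there is a smooth doubly periodic $\xi$ with
\[
\xi_y(u,y)=T(y)/K_{p_0(u)}(y)-c_0'(u).
\]
The curve $\gamma_0(u):=c_0(u)+\eps\xi(u,nu)$ has tangent vector $T(nu)/K_{p_0(u)}(nu)+\eps\xi_u(u,nu)$. Hence $\theta=nu+O(\eps)$ and $\kappa=K_{p_0(u)}(nu)+O(\eps)$. It follows that $d[\gamma_0,c_0]=O(\eps)$ and $H[\gamma_0,c_0]=O(\eps^2)$. Theorem~\ref{thm:main} then gives $d[\gamma(t),c(t)]\le C/n$ for all $t\geq0$.
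\end{remark}

\section{Locally periodic initial curves}\label{sec:periodic}

Here we show that loops of any shape relax to orbitlike elasticae in a time of order $\eps^2$, during which the curve as a whole does not move.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
For each $u$ the curve $y\mapsto c_0'(u)y+\xi(u,y)$ is immersed and periodic up to translation, and its angle increases by $2\pi j$ over one period. Let $c_0'(u)y+\xi(u,y,\tau)$ be its evolution by \eqref{eq:flow} with $\eps=1$.

The estimates for closed curves in \cite{DKS} use only the periodicity of the curvature and upper and lower bounds for the length of a period. Here these bounds follow from the energy bound, since $j\neq0$. So the evolution exists for all $\tau\geq0$ and, up to translations and reparametrizations, subconverges smoothly to a stationary curve with the same period vector and turning. By Lemma~\ref{lem:orbit}, its energy per period $e(u,\tau)$ decreases to $2\pi jW(c_0'(u))$. Given a small $\delta>0$, by monotone convergence we can fix $\tau_0$ such that
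\begin{equation}\label{eq:tau0}
\frac1{2\pi j}\int_{S^1}e(u,\tau_0)\,\mathrm du\le\cW[c_0]+\delta .
\end{equation}
By smooth dependence on the initial curve, $\xi(u,y,\tau)$ is smooth in all variables.

The dilated curves $n\gamma_n(\cdot,\tau/n^2)$ solve \eqref{eq:flow} with $\eps=1$. We compare them with
\[
Y_n(y,\tau):=nc_0(y/n)+\xi(y/n,y,\tau),\qquad y\in\R/2\pi n\Z,
\]
which has the same initial curve. On $[0,\tau_0]$, the derivatives of $Y_n$ of positive order agree up to $O(1/n)$ with those of the periodic solution with parameter $u=y/n$. Thus the curves $Y_n$ have uniformly bounded geometry and solve the flow up to an error $O(1/n)$ in every $C^m$.

Write the exact solution as a normal graph $w$ over $Y_n$. Then $w$ solves a quasilinear, uniformly parabolic fourth order equation with zero initial value and an inhomogeneity of size $O(1/n)$. Schauder estimates are local, so their constants do not depend on the length of $Y_n$. The contraction principle therefore gives $\|w\|_{C^{4,\alpha}}\le C(\tau_0)/n$ on $[0,\tau_0]$ for large $n$.

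Put $t_n:=\tau_0/n^2$. For $t\le t_n$, in the resulting parametrization, we have $\gamma_n=c_0(u)+O(1/n)$ and $\theta/n=u+O(1/n)$. Hence $d[\gamma_n(t),c_0]=O(1/n)$. By averaging as in \eqref{eq:average}, $E_\eps[\gamma_n(t_n)]$ converges to the left-hand side of \eqref{eq:tau0}. So \eqref{eq:s1} gives
\[
\limsup_{n\to\infty}H[\gamma_n(t_n),c_0]\le\delta .
\]
We now apply Theorem~\ref{thm:main} from the time $t_n$ on, noting that $\|c(t)-c(t-t_n)\|_{C^1}\le Ct_n$. This yields
\[
\limsup_{n\to\infty}\Big(\sup_{t\geq0}d[\gamma_n(t),c(t)]+\sup_{t\geq t_n}\big|E_\eps[\gamma_n(t)]-\cW[c(t)]\big|\Big)\le C\sqrt\delta,
\]
where $C$ depends only on $c_0$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fail}]
Put $\rho:=\delta/(4\pi)$. Let $\gamma_n$ be the flows of Remark~\ref{rem:recovery} for the map $c_0/\rho$, and let $c$ be the corresponding effective flow. The curves $\rho\gamma_n(\cdot,t/\rho^2)$ solve \eqref{eq:flow} with $\eps_n=\rho/n$ and converge to $\rho c(\cdot,t/\rho^2)$ uniformly in time. Since $G\le2$, we have $W(q)\le|q|+2$. So their initial energies tend to
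\[
\rho\,\cW[c_0/\rho]\le L[c_0]+4\pi\rho=L[c_0]+\delta .
\]
The velocity law is that of Lemma~\ref{lem:beta}, which is invariant under parabolic rescaling.
\end{proof}

\appendix
\section{A H\"older estimate}\label{sec:app}

Bounded solutions of parabolic systems need not be continuous in general. For \eqref{eq:q} we use the scalar equation \eqref{eq:Z}, following the pattern for systems with radial structure (cf.\ \cite{DF}). We need two classical results. Let $Q_r$ denote the cylinder $(\sigma_0-r,\sigma_0+r)\times(t_0-r^2,t_0]$.

\begin{itemize}
\item[(A)] (Aronson \cite{Aronson}.) If $a$ is measurable and bounded between two positive constants, then the fundamental solution of $\partial_t-\partial_\sigma(a\,\partial_\sigma)$ on $\R$ satisfies
\[
\Gamma(\sigma_0,t_0;\sigma,t)\geq C^{-1}(t_0-t)^{-1/2}\exp\big(-C|\sigma-\sigma_0|^2/(t_0-t)\big),
\]
where $C$ depends only on these constants.
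\item[(B)] (Excess decay \cite{GG,GS}.) Let $A$ be smooth and positive definite on $\{|q|\le\Lambda\}$. There are $\eta_2,\alpha,C>0$ with the following property. If $q$ solves \eqref{eq:q} in $Q_r$ with $|q|\le\Lambda$, and $r^{-3}\iint_{Q_r}|q-\bar q|^2\le\eta_2$ for some constant $\bar q$, then the parabolic $C^\alpha$-seminorm of $q$ in $Q_{r/2}$ is at most $Cr^{-\alpha}$.
\end{itemize}

\begin{lemma}\label{lem:holder}
Let $q$ be a smooth solution of \eqref{eq:q} on $S^1\times[0,t_{\max})$ with $|q|\le\Lambda$, and let $0<t_*<t_{\max}$. Then the parabolic $C^\alpha$-norm of $q$ on $S^1\times[t_*,t_{\max})$ is bounded in terms of $\Lambda$ and $t_*$ only.
\end{lemma}

\begin{proof}
Extend $q$ periodically and fix $(\sigma_0,t_0)$ with $t_0\geq t_*$. Since $0\le Z\le\Lambda^2/2$, Duhamel's formula for \eqref{eq:Z} gives
\[
\int_0^{t_0}\!\!\int_\R\Gamma(\sigma_0,t_0;\sigma,t)\,|q_\sigma|^2\dsg\dt\le C .
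\]
Let $\ell\geq1$ and $J\in\mathbf N$, and consider the radii $r=2^{-i}\sqrt{t_*}$ for $1\le i\le J$. The intervals $(t_0-4r^2,t_0-r^2)$ are disjoint. On each of them, (A) gives $\Gamma\geq(C_\ell r)^{-1}$ for $|\sigma-\sigma_0|\le\ell r$. Hence there are one such radius $r$ and a time $t_1$ in the corresponding interval with
\[
r\int_{|\sigma-\sigma_0|\le\ell r}|q_\sigma(\sigma,t_1)|^2\dsg\le C_\ell/J .
\]
With $\bar q:=q(\sigma_0,t_1)$ it follows that $|q(\sigma,t_1)-\bar q|^2\le C_\ell/J$ for $|\sigma-\sigma_0|\le\ell r$.

Now put
\[
I(t):=r^{-1}\int_\R|q-\bar q|^2e^{-|\sigma-\sigma_0|/r}\dsg .
\]
Then $I(t_1)\le C_\ell/J+Ce^{-\ell}$. Testing \eqref{eq:q} with $(q-\bar q)e^{-|\sigma-\sigma_0|/r}$ and using Young's inequality, we obtain $I'\le Cr^{-2}I$. Since $t_0-t_1\le4r^2$, we conclude that
\[
r^{-3}\iint_{Q_r}|q-\bar q|^2\le C\big(C_\ell/J+e^{-\ell}\big).
\]
Choosing first $\ell$ and then $J$ large, depending only on $\Lambda$, we make the right-hand side smaller than $\eta_2$. Thus (B) applies at every point with a radius $r\geq2^{-J}\sqrt{t_*}$, which proves the lemma.
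\end{proof}

\end{document}
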